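\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem*{thmA}{Theorem A}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pt}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{No-swirl homogeneous solutions of stationary Navier-Stokes equations with two singular rays. Classification without axisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $(-1)$-homogeneous no-swirl solutions of the three dimensional stationary Navier-Stokes equations on the unit sphere minus its two poles, assuming neither axisymmetry nor any bound near the poles. The axisymmetric ones were classified by Li, Li and Yan, who found a closed interval of solutions for each admissible triple of constants. We show that the constants and their admissible range persist in general, and that the interval becomes a closed ball whose dimension is given by an explicit formula. At each pole every solution converges to a Jeffery-Hamel profile, and we determine which pairs of profiles occur. We also obtain sharp conditions under which the absence of swirl forces axisymmetry.
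\end{abstract}

\section{Introduction}

This paper concerns the stationary Navier-Stokes equations for an incompressible fluid in $\R^3$,
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&-\Delta u+u\cdot\nabla u+\nabla p=0,\\
&\dive u=0.
\end{aligned}
\right.
\end{equation}
A solution is called $(-1)$-homogeneous if it is fixed by the scalings $u\to\lambda u(\lambda\,\cdot)$, $p\to\lambda^2p(\lambda\,\cdot)$, $\lambda>0$. It is then identified with its restriction to the unit sphere $\bS^2$.

In spherical coordinates $(r,\theta,\phi)$ write
\[
u=u_re_r+u_\theta e_\theta+u_\phi e_\phi .
\]
We say that $u$ is \emph{no-swirl} when $u_\phi\equiv0$, and \emph{axisymmetric} when its three components do not depend on $\phi$. The south and north poles are denoted by $S$ and $N$. All solutions below are $C^2$, and therefore smooth, on $\bS^2\setminus\{S,N\}$.

Slezkin \cite{Slezkin} reduced the axisymmetric no-swirl problem to a Riccati equation. Landau \cite{Landau} and Squire \cite{Squire} found the explicit solutions which are smooth on all of $\bS^2$. That there are no other smooth solutions was proved by Tian and Xin \cite{TianXin} under axisymmetry, and by \v{S}ver\'ak \cite{Sverak} without it. Li, Li and Yan classified the axisymmetric no-swirl solutions on $\bS^2\setminus\{S\}$ in \cite{LLY1} and on $\bS^2\setminus\{S,N\}$ in \cite{LLY2}. They constructed nearby axisymmetric solutions with swirl in \cite{LLY1,LLY3}.

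Much less is known about singular solutions which are not axisymmetric; see the survey \cite{LY}. The planar radial flows of Jeffery \cite{Jeffery} and Hamel \cite{Hamel} are no-swirl examples. Other examples come from Liouville's equation \cite{Sverak,LLY4}, and symmetry breaking bifurcations of conical flows were studied by Shtern and Hussain \cite{SH}. Near one singular ray, an optimal removability theorem was proved in \cite{LLY4}. Recently Yan \cite{Yan1,Yan2} described the local solutions with logarithmic growth and constructed non-axisymmetric ones. Our purpose is to remove the axisymmetry assumption from the global classification in \cite{LLY2}.

We first recall that classification. Put
\[
x:=\cos\theta,\qquad U:=u_\theta\sin\theta .
\]
Axisymmetric no-swirl solutions correspond to solutions of
\begin{equation}\label{ric}
(1-x^2)U'+2xU+\tfrac12U^2=P_c(x):=c_1(1-x)+c_2(1+x)+c_3(1-x^2),\quad -1<x<1,
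\end{equation}
where $c=(c_1,c_2,c_3)\in\R^3$. For $c_1,c_2\ge-1$ let
\[
a_j:=2\sqrt{1+c_j}\quad(j=1,2),\qquad \bar c_3:=-\tfrac18(a_1+a_2)(a_1+a_2+4),
\]
and let $J:=\{c\in\R^3\mid c_1\ge-1,\ c_2\ge-1,\ c_3\ge\bar c_3\}$.

\begin{thmA}[{\cite[Theorems 1.1--1.3 and Lemma 2.7]{LLY2}}]
Equation \eqref{ric} has a solution if and only if $c\in J$. For $c\in J$ it has a smallest solution $U^-(c)$ and a largest solution $U^+(c)$, and the graphs of its solutions foliate the region between them. The function $U^+(c)$ is analytic at $x=-1$ with value $2+a_1$, and $U^-(c)$ is analytic at $x=1$ with value $-2-a_2$. If $c_3=\bar c_3$ then $U^-(c)=U^+(c)$. If $c_3>\bar c_3$ then $U^-(c)<U^+(c)$ in $(-1,1)$.
\end{thmA}

Without axisymmetry, the condition $u_\phi=0$ leaves four equations for three unknowns. Nevertheless the problem is not overdetermined. It is equivalent to the following system, in which the constant $c_3$ has become a function $B(x,\phi)$:
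\begin{equation}\label{UB}
\left\{
\begin{aligned}
&(1-x^2)\pt_xU+2xU+\tfrac12U^2=c_1(1-x)+c_2(1+x)+(1-x^2)B,\\
&(1-x^2)^2\pt_xB+\pt_\phi^2U=0.
\end{aligned}
\right.
\end{equation}
Let $\av{\cdot}$ denote the mean value in $\phi$. By the second equation $\av B$ is constant. For $c\in\R^3$ define
\[
\M(c):=\{U\in C^\infty((-1,1)\times\bS^1)\mid \eqref{UB}\text{ holds for some $B$ with }\av B=c_3\},
\]
with the topology of $C^\infty_{loc}$.

\begin{thm}\label{thm1}
The $(-1)$-homogeneous no-swirl solutions of \eqref{NS} on $\bS^2\setminus\{S,N\}$ are in one-to-one correspondence with the elements of the disjoint sets $\M(c)$, through
\begin{equation}\label{up}
u_\theta=\frac U{\sin\theta},\qquad u_r=\pt_xU,\qquad p=B+u_r-\tfrac12u_\theta^2 .
\end{equation}
The set $\M(c)$ is nonempty if and only if $c\in J$. It is compact, and its elements satisfy $|U|\le C(c)$ and $U^-(c)\le\av U\le U^+(c)$. If $c_3=\bar c_3$, then $\M(c)=\{U^+(c)\}$.
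\end{thm}

Call $U\in\M(c)$ an \emph{upper solution} if $U=2+a_1+O((1+x)^\delta)$ as $x\to-1$, and a \emph{lower solution} if $U=-2-a_2+O((1-x)^\delta)$ as $x\to1$, for some $\delta>0$. Let $\M^+(c)$ and $\M^-(c)$ be the sets of upper and lower solutions, so that $U^\pm(c)\in\M^\pm(c)$. Define
\[
n_j:=\#\{k\in\mathbb Z\mid k\ge1,\ k^4<16(1+c_j)\},\qquad j=1,2.
\]
Our main result is the following.

\begin{thm}\label{thm2}
Let $c\in J$ and $c_3>\bar c_3$. Then $\M(c)$ is homeomorphic to the closed ball of dimension
\[
2n_1+2n_2+1 .
\]
More precisely:

(i) $\M^-(c)$ and $\M^+(c)$ are disjoint, and they are homeomorphic to closed balls of dimensions $2n_1$ and $2n_2$ respectively.

(ii) If $\underline U\in\M^-(c)$ and $\overline U\in\M^+(c)$, then $\underline U<\overline U$. For each $\gamma\in[\av{\underline U}(0),\av{\overline U}(0)]$ there is exactly one $U\in\M(c)$ with $\underline U\le U\le\overline U$ and $\av U(0)=\gamma$. The graphs of these solutions foliate the region between $\underline U$ and $\overline U$.

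(iii) Every $U\in\M(c)$ is obtained in this way. If $U$ is neither upper nor lower, then the triple $(\underline U,\overline U,\gamma)$ is unique.
\end{thm}

To describe the behavior at the poles, consider for $a\ge0$ the Jeffery-Hamel equation
\begin{equation}\label{JH}
E''+E^2=a^2\quad\text{on }\bS^1 .
\end{equation}
We call its solutions \emph{profiles}. For $a=a_j$ they are the constants $\pm a_j$ and, for each $1\le k\le n_j$, the rotations of one function of least period $2\pi/k$ (Lemma \ref{lem:prof}).

\begin{thm}\label{thm3}
Let $c\in J$.

(i) For each $U\in\M(c)$ there are profiles $E_S$ and $E_N$, with $a=a_1$ and $a=a_2$ respectively, such that
\[
\lim_{x\to-1}U(x,\cdot)=2-E_S,\qquad \lim_{x\to1}U(x,\cdot)=E_N-2\qquad\text{in }C^\infty(\bS^1).
\]

(ii) If $c_3>\bar c_3$, then a pair of profiles occurs as $(E_S,E_N)$ for some $U\in\M(c)$ if and only if it does not consist of two negative constants.
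\end{thm}

Finally we decide when a no-swirl solution has to be one of those in Theorem A.

\begin{thm}\label{thm4}
(i) Let $c\in J$. All elements of $\M(c)$ are axisymmetric if and only if $c_3=\bar c_3$ or $\max\{c_1,c_2\}\le-\frac{15}{16}$.

(ii) A $(-1)$-homogeneous no-swirl solution on $\bS^2\setminus\{S,N\}$ with $|u|=o(1/\sin\theta)$ at both poles is axisymmetric.
\end{thm}

\begin{rmk}
In (ii) one cannot replace $o$ by $O$, as the solution $u=(r\sin\theta)^{-1}\cos\phi\,(0,0,1)$, $p=0$ shows. The Landau solutions with vertical axis lie in $\M(0)$, which is a five dimensional ball. Theorem \ref{thm2} is a statement about homeomorphisms, and we make no claim about differentiability in the parameters.
\end{rmk}

The proofs rest on the observation that \eqref{UB} is a nonlinear Cauchy-Riemann equation on a cylinder, which is asymptotically a gradient flow at both ends. Several of the tools we then use are borrowed. Counting intersections by winding numbers comes from Hofer, Wysocki and Zehnder \cite{HWZ}; see also \cite{BGVW}. Deducing surjectivity from a count of zeros comes from \cite{HLS}, and the convergence argument is a version of the method of \L ojasiewicz and Simon \cite{Simon}. Theorem \ref{thm2}(i) is analogous to a theorem of Fiedler and Rocha \cite{FR} on unstable manifolds of scalar parabolic equations. Its proof is modelled on Schur's description of the coefficients of bounded analytic functions.

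\section{Proof of Theorems}

\subsection{Proof of Theorem \ref{thm1}}

Define $s\in\R$ by $x=\tanh s$, and let $m:=\cosh^2s=(1-x^2)^{-1}$. Then $\bS^2\setminus\{S,N\}$ is the cylinder $\Sigma:=\R\times\bS^1$ with the metric $m^{-1}(ds^2+d\phi^2)$, and $\pt_x=m\pt_s$, $m_s=2xm$. From now on the subscripts $s$ and $\phi$ denote derivatives.

\begin{lem}\label{lem:red}
A $(-1)$-homogeneous no-swirl pair $(u,p)$ solves \eqref{NS} on $\bS^2\setminus\{S,N\}$ if and only if it is given by \eqref{up}, where $(U,B)$ solves \eqref{UB} for some constants $c_1,c_2$.
\end{lem}

\begin{proof}
Let $f=u_r$ and let $v$ be the tangential part of $u$, viewed as a $1$-form. By \cite[(3)]{Sverak}, \eqref{NS} is equivalent to the following system on the sphere:
\[
(dd^*+d^*d)v+\nabla_vv+d(p-2f)=0,\quad -\Delta f+v\cdot\nabla f-f^2-|v|^2-2p=0,\quad \dive v+f=0 .
\]
With $B:=p+\frac12|v|^2-f$ and $\Omega:=*dv$, it reads
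\[
dB=*(d\Omega-\Omega v),\qquad \Delta f-\dive(fv)+2f+2B=0,\qquad f=-\dive v .
\]
In our case $v=-U\,ds$. Thus $\Omega=mU_\phi$, and the third equation is $f=mU_s=\pt_xU$. Let $F:=(1-x^2)\pt_xU+2xU+\frac12U^2$. The first equation becomes
\[
B_s=-mU_{\phi\phi},\qquad B_\phi=(mU_\phi)_s+mUU_\phi=(mF)_\phi .
\]
These are the second equation of \eqref{UB} and the statement that $F-B/m$ depends on $x$ only. Granting them, we compute
\begin{align*}
m(f_s+Uf)_s+2f&=\pt_x\big((1-x^2)\pt_x^2U+U\pt_xU+2U\big)=\pt_x^2F,\\
mf_{\phi\phi}+2B&=-m^2(B_s/m)_s+2B=-\pt_x^2(B/m).
\end{align*}
The left sides add up to $\Delta f-\dive(fv)+2f+2B$. So the remaining equation says exactly that $F-B/m$ is an affine function of $x$.
\end{proof}

For $U\in\M(c)$ let $W:=U+2x$, and define $Y$ by $mY_\phi=B-c_3$ and $\av Y=0$. Put $q(s):=2+P_c(x)$. Then \eqref{UB} becomes
\[
W_s-Y_\phi+\tfrac12W^2=q,\qquad Y_s+W_\phi+2xY=0 .
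\]
In terms of $G:=W+iY$ this is
\begin{equation}\label{CR}
G_s+iG_\phi+\tfrac12W^2+2ixY=q,\qquad \av Y=0 .
\end{equation}
We regard $U$, $W$ and $G$ as the same element of $\M(c)$, and write $W^\pm=G^\pm$ for the elements $U^\pm(c)$. Eliminating $Y$ gives
\begin{equation}\label{ell}
\big(m(W_s+\tfrac12W^2-q)\big)_s+mW_{\phi\phi}=0 .
\end{equation}
For any solution of \eqref{ell}, the \emph{flux} $\Phi[W]:=m\av{W_s+\frac12W^2-q}$ is independent of $s$. The set $\M(c)$ consists exactly of the solutions of \eqref{ell} on $\Sigma$ with zero flux.

\begin{lem}\label{lem:bound}
Let $W$ solve \eqref{ell} with $\Phi[W]=0$ in $\{|s-s_0|<3\}$. Then $|\nabla^kW|\le C(k,c)$ on $\{s=s_0\}$ for every $k\ge0$, where $\nabla=(\pt_s,\pt_\phi)$.
\end{lem}

\begin{proof}
For a cutoff function $\eta(s)$, the condition $\Phi[W]=0$ gives
\[
\tfrac12\int\eta^2\av{W^2}\,ds=\int\eta^2q\,ds+2\int\eta\eta'\av W\,ds .
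\]
Hence $W$ is bounded in $L^2(\{|s-s_0|\le2\})$ by a constant depending only on $c$. Write \eqref{ell} as
\[
W_{ss}+W_{\phi\phi}+(W+2x)W_s+xW^2=q_s+2xq .
\]
By interior elliptic estimates it suffices to bound $\max\,(2-|s-s_0|)|W|$.

Suppose that this maximum tends to infinity along a sequence $W_j$, with $s_0$ allowed to vary. Let it be attained at $\sigma_j$, and put $\mu_j:=|W_j(\sigma_j)|\to\infty$. The functions $V_j(\xi):=\mu_j^{-1}W_j(\sigma_j+\xi/\mu_j)$ satisfy $|V_j|\le2$ on discs exhausting $\R^2$. A subsequence converges in $C^1_{loc}$ to a bounded solution of $\Delta V+V\pt_1V=0$ on $\R^2$ with $|V(0)|=1$. The rescaling preserves the $L^2$ norm, so $V\in L^2(\R^2)$. As $\nabla V$ is bounded, $V$ tends to zero at infinity. The maximum principle gives $V\equiv0$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm1}.}
The correspondence is Lemma \ref{lem:red}. The sets $\M(c)$ are disjoint because $U$ determines $u$, hence the $(-2)$-homogeneous function $p$, hence $B$ and $c$. Lemma \ref{lem:bound} gives compactness. It also shows that $G$ and each of its derivatives are bounded on $\Sigma$, uniformly over $\M(c)$.

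Let $W\in\M(c)$. Then
\begin{equation}\label{mean}
\av W'+\tfrac12\av W^2=q-\tfrac12\av{(W-\av W)^2}\le q .
\end{equation}
Fix $s_0$ and let $V$ be the maximal solution of $V'+\frac12V^2=q$ with $V(s_0)=\av W(s_0)$. By comparison, $V\ge\av W$ for $s\ge s_0$ and $V\le\av W$ for $s\le s_0$. Together with $V'\le q$, this shows that $V$ exists on $\R$. So $V-2x$ solves \eqref{ric}. By Theorem A, $c\in J$ and $W^-(s_0)\le\av W(s_0)\le W^+(s_0)$. If $c_3=\bar c_3$, then $\av W=W^+$, and \eqref{mean} gives $W=\av W$. Conversely, $U^+(c)\in\M(c)$ for $c\in J$. \qed

\subsection{Proof of Theorem \ref{thm3}(i)}

The reflection $G(s,\phi)\to-\overline{G(-s,\phi)}$ exchanges $c_1$ with $c_2$, $S$ with $N$, and upper with lower solutions. We therefore state the lemmas at $N$, and use their reflected versions at $S$ without further comment. Write $a=a_2$ and $n=n_2$. Then $q=\frac12a^2+O(e^{-2s})$ as $s\to\infty$, and $n$ is the number of integers $k\ge1$ with $k^2<2a$.

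We identify $\C$ with $\R^2$, and denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the real inner product and the norm of $L^2(\bS^1,\C)$. For a loop $\Gamma=W+iY\in H^1(\bS^1,\C)$ let
\[
\cA(\Gamma):=\int_{\bS^1}\big(YW'+Y^2+\tfrac16W^3-\tfrac12a^2W\big)d\phi .
\]
Its $L^2$ gradient is $\nabla\cA(\Gamma)=i\Gamma'+\frac12(W^2-a^2)+2iY$. By \eqref{CR},
\begin{equation}\label{grad}
G_s=-\nabla\cA(G)+O(e^{-2s})\quad\text{as }s\to\infty,\text{ uniformly over }\M(c).
\end{equation}
The critical points of $\cA$ are the loops $\Gamma_E:=E-\frac i2E'$, where $E$ is a profile. The Hessian at $\Gamma_E$ is the self-adjoint operator
\[
A_E:=i\pt_\phi+\diag(E,2).
\]
If $a=0$, integration of \eqref{JH} shows that $E=0$ is the only profile. For $a>0$ the profiles are classical, see \cite{Hamel,Sverak}. We include the facts that we need.

\begin{lem}\label{lem:prof}
Let $a>0$.

(i) A profile of least period $2\pi/k$ exists if and only if $1\le k\le n$, and it is unique up to rotation. It satisfies $E>-a$, and $\Gamma_E$ runs $k$ times counterclockwise along a Jordan curve around the point $a$. These curves are nested, those with larger $k$ lying inside.

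(ii) If such a profile has a maximum at $\phi=0$, then the monodromy of $A_Ez=0$ over $[0,2\pi]$ is $w+iy\mapsto w+i(y-\beta w)$ with $\beta>0$. In particular $\ker A_E=\R\Gamma_E'$.
\end{lem}

\begin{proof}
The nonconstant periodic orbits of $E''+E^2=a^2$ on $\R$ are nested. They surround the center $a$ and fill the interior of the homoclinic loop of the saddle $-a$. On them $E'^2=\frac23(e_1-E)(E-e_2)(E-e_3)$, where
\[
e_1=2a\cos(\tfrac\pi3-t),\quad e_2=2a\cos(\tfrac\pi3+t),\quad e_3=-2a\cos t,\qquad 0<t<\tfrac\pi3 .
\]
By Gauss's formula for the arithmetic-geometric mean, the period is
\[
T=\frac{\sqrt6\,\pi}{\operatorname{AGM}(\sqrt{e_1-e_3},\sqrt{e_2-e_3})},\qquad e_{1,2}-e_3=2\sqrt3\,a\cos(\tfrac\pi6\mp t).
\]
The arithmetic mean of the two arguments has negative derivative in $t$, since $\sqrt{\cos}$ is strictly concave. So does their geometric mean, since $2\cos(\frac\pi6-t)\cos(\frac\pi6+t)=\frac12+\cos2t$. Hence $dT/de_1>0$, and $T$ increases from $2\pi/\sqrt{2a}$ to $\infty$. At a maximum of $E$, $\Gamma_E'$ is a positive multiple of $i$. This proves (i).

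Let $\Gamma(\phi;e_1)$ be the orbit with $\Gamma(0;e_1)=e_1$. Both $\pt_\phi\Gamma$ and $\pt_{e_1}\Gamma$ solve $A_Ez=0$. The first is periodic, so the monodromy fixes $i$. Differentiating $\Gamma(kT;e_1)=e_1$ gives $\pt_{e_1}\Gamma(2\pi)=1-k\frac{dT}{de_1}\Gamma_E'(0)$. This proves (ii).
\end{proof}

\begin{lem}\label{lem:loj}
Let $a>0$ and let $E$ be a profile. For $\Gamma$ close to $\Gamma_E$ in $H^1$,
\[
\cA(\Gamma)-\cA(\Gamma_E)\le C\|\nabla\cA(\Gamma)\|^2 .
\]
\end{lem}

\begin{proof}
Let $K=\ker A_E$. For small $\xi\in K$, the implicit function theorem gives a unique $\Gamma^\xi\in\Gamma_E+\xi+K^\perp$ near $\Gamma_E$ with $\nabla\cA(\Gamma^\xi)\in K$. If $\Gamma\in\Gamma_E+\xi+K^\perp$ is close to $\Gamma_E$, then
\[
|\cA(\Gamma)-\cA(\Gamma^\xi)|\le C\|\Gamma-\Gamma^\xi\|_{H^1}^2\le C\|\nabla\cA(\Gamma)\|^2 .
\]
It remains to show that $\cA(\Gamma^\xi)\le\cA(\Gamma_E)$. This is trivial if $K=0$. If $E$ is not constant, then by Lemma \ref{lem:prof}(ii) the $\Gamma^\xi$ are rotations of $\Gamma_E$, and equality holds.

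The only other case is $E=a$ with $2a=k^2$ for an integer $k\ge1$. After a rotation, $\xi=w-\frac i2w'$ with $w=\epsilon\cos k\phi$. Then $\Gamma^\xi=a+\xi+(w_2-\frac i2w_2')+O(\epsilon^3)$, where
\[
w_2''+k^2w_2=-w^2,\qquad w_2=\frac{\epsilon^2}{6k^2}(\cos2k\phi-3).
\]
Consequently
\[
\cA(\Gamma^\xi)-\cA(\Gamma_E)=\frac14\int_{\bS^1}w^2w_2\,d\phi+O(\epsilon^5)=-\frac{5\pi}{48k^2}\epsilon^4+O(\epsilon^5)\le0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:conv}
For each $G\in\M(c)$ there is a profile $E$ such that $G(s,\cdot)\to\Gamma_E$ in $C^\infty(\bS^1)$ as $s\to\infty$, and $\int_0^\infty\max_\phi|W_s|\,ds<\infty$. Moreover:

(i) If $a>0$, the convergence is exponential. If $G_j\to G$ in $\M(c)$ and the limit profiles $E_j$ of $G_j$ are rotations of $E$, then $E_j\to E$.

(ii) If $a=0$, then either the convergence is exponential or $W=2/s+O(s^{-2})$.
\end{lem}

\begin{proof}
By \eqref{grad}, $\frac d{ds}\cA(G)=-\|\nabla\cA(G)\|^2+O(e^{-2s})$. Since $\cA(G)$ is bounded, it has a limit $\cA_\infty$, and
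\begin{equation}\label{energy}
g(s):=\int_s^\infty\|\nabla\cA(G)\|^2=\cA(G(s))-\cA_\infty+O(e^{-2s}).
\end{equation}
The uniform bounds on the derivatives of $G$ have the following consequence. If $g(s_0)$ is small, then $\|\nabla\cA(G(s))\|$ is small for all $s\ge s_0$, and so, by compactness, $G(s)$ stays close to the critical set in any given $C^k$ norm. This set is a finite union of points and circles. Hence $G(s)$ approaches one of its components, on which $\cA=\cA_\infty$.

Let $a>0$. By Lemma \ref{lem:loj} and \eqref{energy}, $g\le-Cg'+Ce^{-2s}$ for large $s$. So $g$ decays exponentially. By \eqref{grad} and interpolation, so do $G_s$ and its derivatives. For $G_j$ as in (i), the number $\cA_\infty$ is the same as for $G$. By \eqref{energy}, the corresponding $g_j(s_0)$ is small for one large $s_0$ and all large $j$. The argument above therefore applies on $[s_0,\infty)$ with constants independent of $j$, and $E_j\to E$.

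Let $a=0$, so that $G(s)\to0$. The function $z:=G-\av W$ satisfies $\|z_s+A_0z\|=o(\|z\|)$, and $A_0$ is invertible on functions of mean zero. Let $\Pi_\pm$ be its positive and negative spectral projections there. For large $s$ and some $\delta>0$,
\[
\frac d{ds}\big(\|\Pi_+z\|^2-\|\Pi_-z\|^2\big)\le-\delta\|z\|^2 .
\]
Hence $\delta\int_s^\infty\|z\|^2\le\|z(s)\|^2$, and $z$ and its derivatives decay exponentially. By \eqref{mean}, the function $\chi:=\exp(\frac12\int_0^s\av W)=e^{o(s)}$ has an exponentially small second derivative. Thus, up to exponentially small errors, $\chi=\alpha_0+\alpha_1s$ and $\chi'=\alpha_1$, with $(\alpha_0,\alpha_1)\ne0$. Since $\av W=2\chi'/\chi$, we obtain (ii) and $W_s=O(s^{-2})$.
\end{proof}

Theorem \ref{thm3}(i) follows from Lemma \ref{lem:conv}. We also note a consequence of Lemmas \ref{lem:prof} and \ref{lem:conv}:
\begin{equation}\label{below}
\text{if $G$ is lower and $\tilde G\in\M(c)$ is not, then $W<\tilde W$ for all large $s$.}
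\end{equation}

\subsection{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}(ii)}

If $G,\tilde G\in\M(c)$ and $\kappa\in\R$, then $z=G-\tilde G+i\kappa/m$ solves
\begin{equation}\label{lin}
z_s+iz_\phi+\diag(b,2x)z=0
\end{equation}
with $b=\frac12(W+\tilde W)$. We use three known facts. In them $H$ is a smooth function with values in the real symmetric $2\times2$ matrices.

\medskip
\noindent(F1) (Similarity principle \cite{Vekua}.) The zeros of a nontrivial solution of $z_s+iz_\phi+Hz=0$ are isolated and have positive index. So if $s_1<s_2$ and $z$ has no zero on these two circles, the winding number of $z(s_2,\cdot)$ minus that of $z(s_1,\cdot)$ is the number of zeros between them, counted with multiplicity.

\medskip
\noindent(F2) (\cite[Section 3]{HWZ}.) The eigenfunctions of $A=i\pt_\phi+H(\phi)$ on $\bS^1$ have no zeros, and their winding number depends only on the eigenvalue. The eigenvalues can be listed with multiplicity as a nonincreasing sequence $\lambda_j(A)$, $j\in\mathbb Z$, in which $\lambda_{2k}$ and $\lambda_{2k+1}$ have winding number $k$. We put $\nu(A):=\max\{j\mid\lambda_j(A)>0\}$.

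\medskip
\noindent(F3) (\cite{RS}, \cite[Section 2]{Salamon}.) Suppose that $H(s,\cdot)\to H_\pm$ in $C^\infty(\bS^1)$ as $s\to\pm\infty$ and that $A_\pm=i\pt_\phi+H_\pm$ are invertible. Then $\pt_s+i\pt_\phi+H:W^{1,4}(\Sigma)\to L^4(\Sigma)$ is Fredholm, and its index is the spectral flow $\nu(A_+)-\nu(A_-)$.

\medskip
If a solution $z$ of \eqref{lin} has no zeros for large $s$, let $\omega_N(z)$ be the winding number of $z(s,\cdot)$ for large $s$. The reflected quantity $\omega_S(z)$ is minus the winding number for $s$ near $-\infty$. By (F1),
\begin{equation}\label{count}
0\le\#\{\text{zeros of }z\}=\omega_N(z)+\omega_S(z).
\end{equation}

For $a>0$, define the \emph{order} of a profile $E$ to be $0$ if $E=-a$, $k$ if $E$ has least period $2\pi/k$, and $n+1$ if $E=a$. The order of $G\in\M(c)$ is that of its limit profile at $N$. For $a=0$, the order of $G$ is $0$ if $G$ is lower, and $1=n+1$ otherwise. In both cases the solutions of order $0$ are the lower solutions. Two solutions have \emph{the same end} if they have the same limit profile at $N$ and the same order.

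\begin{lem}\label{lem:spec}
If $a>0$ and $E$ has order $k\ge1$, then $\nu(A_E)=2k-1$.
\end{lem}

\begin{proof}
For $E=a$ the eigenvalues with winding number $0$ are $a$ and $2$. Those with winding number $l\ge1$ both equal the smaller root of $(a-\lambda)(2-\lambda)=l^2$, which is positive exactly when $l\le n$.

Let $E$ be nonconstant, with a maximum at $0$. The kernel element $\Gamma_E'$ is the tangent of a Jordan curve traversed $k$ times, so it has winding number $k$. Hence $\lambda_{2k-1}>0$. The argument $\eta$ of a nontrivial solution of the differential equation $A_Ez=\lambda z$ satisfies
\[
\eta'=E\cos^2\eta+2\sin^2\eta-\lambda .
\]
For $\lambda=0$, the increment $\eta(2\pi)-\eta(0)$ is continuous in $\eta(0)$ and equals $2\pi k$ at $\eta(0)=\pi/2$. The monodromy in Lemma \ref{lem:prof}(ii) turns each vector by an angle in $(-\pi,0]$. So the increment is at most $2\pi k$ for every $\eta(0)$. For $\lambda>0$ it is strictly smaller. Thus no positive eigenvalue has winding number $\ge k$.
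\end{proof}

\begin{lem}\label{lem:rate}
Let $z\not\equiv0$ be a bounded solution of \eqref{lin}. Suppose that $b(s,\cdot)$ converges uniformly to a profile $E$ as $s\to\infty$, and that $\int_0^\infty\max_\phi|b_s|\,ds<\infty$. Then the decay rate
\[
\lambda:=-\lim_{s\to\infty}s^{-1}\ln\|z(s)\|\ge0
\]
exists and is an eigenvalue of $A_E$. Along some sequence $s_j\to\infty$, $z/\|z\|$ converges uniformly to a corresponding eigenfunction. The number $\omega_N(z)$ is defined and equals the winding number of $\lambda$. If $E=-a$, $\lambda>0$ and $\av{\im z}\equiv0$, then $\omega_N(z)\le-1$.
\end{lem}

\begin{proof}
By (F1), $\|z(s)\|>0$. Put $\hat z=z/\|z\|$, $A(s)=i\pt_\phi+\diag(b,2x)$ and $\Lambda=(A\hat z,\hat z)$. Then
\[
(\ln\|z\|)'=-\Lambda,\qquad \Lambda'=-2\|(A-\Lambda)\hat z\|^2+(A'\hat z,\hat z).
\]
The last term is integrable, so $\Lambda$ has a limit $\lambda\in[-\infty,\infty)$. Since $z$ is bounded, $\lambda\ge0$. Hence $\|(A-\Lambda)\hat z\|\to0$ along a sequence $s_j\to\infty$. The functions $\hat z(s_j)$ are then bounded in $H^1$, and a subsequence converges uniformly to an eigenfunction of $A_E$ with eigenvalue $\lambda$. The winding numbers of $z(s_j,\cdot)$ are eventually that of $\lambda$. By (F1), $z$ has no zeros for large $s$.

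For $E=-a$ we have $\lambda_0=2$ with eigenspace $i\R$, and $\lambda_1=-a\le0$. The hypotheses of the last assertion exclude $\lambda=\lambda_j$ for all $j\ge0$.
\end{proof}

In particular, $\omega_N$ is defined for every nontrivial $z=G-\tilde G+i\kappa/m$. Indeed, either Lemma \ref{lem:rate} applies, or $z$ tends to a loop $\Gamma_E-\Gamma_{\tilde E}$ with $E\neq\tilde E$, which has no zeros by uniqueness for the equation in \eqref{JH}.

\begin{lem}\label{lem:wind}
Let $G\ne\tilde G$ in $\M(c)$ have orders $k$ and $\tilde k$.

(i) If they have different ends, then $\omega_N(G-\tilde G)=\min\{k,\tilde k\}$. If they have the same end, then $\omega_N(G-\tilde G)\le k-1$. In both cases $\omega_N(G-\tilde G)\le n$.

(ii) Let $G^0\in\M(c)$. Suppose that none of $G,\tilde G,G^0$ is lower, and that neither $W-W^0$ nor $\tilde W-W^0$ changes sign. Then all three have the same end, and $\omega_N(G-\tilde G+i\kappa/m)\le0$ for all $\kappa\in\R$.
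\end{lem}

\begin{proof}
(i) Let the ends be different, with profiles $E$, $\tilde E$, and let $k\le\tilde k$. If $k=0$, use \eqref{below}. If $0<k<\tilde k$, then $\Gamma_{\tilde E}$ lies inside the curve $\Gamma_E$, and $\Gamma_E-\Gamma_{\tilde E}$ has winding number $k$. If $0<k=\tilde k$, then $E=\tilde E(\cdot+\alpha)$ with $0<\alpha<2\pi/k$. Letting $\alpha$ decrease to $0$, we deform $\alpha^{-1}(\Gamma_E-\Gamma_{\tilde E})$ without zeros into $\Gamma_{\tilde E}'$, which has winding number $k$.

Let the ends be the same. If $k=0$ or $a>0$, then $G-\tilde G$ decays exponentially, and we use Lemmas \ref{lem:spec} and \ref{lem:rate}. If $a=0$ and $k=1$, the decay rate is at least $0=\lambda_1(A_0)$, so $\omega_N\le0$.

(ii) If $G\ne G^0$, then $G-G^0$ takes values in a half plane, so $\omega_N(G-G^0)=0$. By (i), $G$ and $G^0$ have the same end, with profile $E$ say. By Lemma \ref{lem:rate}, $G-G^0$ has decay rate at least $\lambda_1(A_E)$. The same holds for $\tilde G-G^0$. It also holds for $i/m$, because $i$ is an eigenfunction of $A_E$ with eigenvalue $2$ and winding number $0$. Hence it holds for $G-\tilde G+i\kappa/m$, and Lemma \ref{lem:rate} gives the claim.
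\end{proof}

In the rest of this subsection $c_3>\bar c_3$. By Lemma \ref{lem:wind}(i) at $S$,
\begin{equation}\label{upper}
\omega_S(G-\tilde G)\le-1\quad\text{for distinct upper solutions }G,\tilde G .
\end{equation}

\begin{lem}\label{lem:upper}
No solution is both upper and lower. A solution $W\in\M(c)$ is upper if and only if $\max_\phi W(s,\phi)\ge W^+(s)$ for all $s$. In particular, $\M^+(c)$ is compact.
\end{lem}

\begin{proof}
Since $G^+-G^->0$ has winding number $0$, Lemma \ref{lem:wind}(i) shows that $G^+$ is not lower. If $G$ were both upper and lower, we would have $\omega_N(G-G^+)=0$ and $\omega_S(G-G^+)\le-1$, contrary to \eqref{count}.

If $G\ne G^+$ is upper, then by \eqref{upper} and (F1), $G-G^+$ has winding number at least $1$ on every circle $\{s\}\times\bS^1$ free of zeros. So its real part vanishes somewhere on every circle. The converse follows from \eqref{below} at $S$.
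\end{proof}

Write $X:=\M^+(c)$. Let $X_k$ be the set of upper solutions of order at most $k$, so that $X_0=\emptyset$. Let $X(E)$ be the set of upper solutions with limit profile $E$ at $N$. Fix distinct points $\sigma_1,\dots,\sigma_n\in\Sigma$ and put
\[
\ev_k:X\to\C^k,\qquad \ev_k(G):=(G(\sigma_1),\dots,G(\sigma_k)),\qquad 0\le k\le n .
\]
By \eqref{count} and \eqref{upper}, distinct $G,\tilde G\in X$ agree at no more than $\omega_N(G-\tilde G)-1$ points. Lemma \ref{lem:wind}(i) therefore shows that
\begin{equation}\label{inj}
\begin{gathered}
\ev_n\text{ is injective on }X,\qquad \ev_k\text{ is injective on }X_k,\\
\ev_k\text{ is injective on }X(E)\text{ if $E$ has order $k+1$.}
\end{gathered}
\end{equation}
In particular $X=\{G^+\}$ if $n=0$.

\begin{lem}\label{lem:open}
Let $n\ge1$, $0\le k\le n$, and let $E$ have order $k+1$. Then $X_k$ is compact, and $O_E:=\ev_k(X(E))$ is a nonempty bounded open subset of $\C^k$ with $\pt O_E\subset\ev_k(X_k)$.
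\end{lem}

\begin{proof}
\emph{Step 1: $O_E$ is open.} Let $G\in X(E)$ and $\mathcal Dz:=z_s+iz_\phi+\diag(W,2x)z$. For small $\delta>0$, let $W^{1,4}_\delta$ and $L^4_\delta$ consist of the $z$ for which $z\cosh\delta s$ lies in $W^{1,4}(\Sigma)$ and $L^4(\Sigma)$ respectively. After conjugation by the weight, the limit operators of $\mathcal D$ are
\[
A_+=A_E-\delta,\qquad A_-=i\pt_\phi+\diag(a_1,-2)+\delta .
\]
By Lemma \ref{lem:spec}, $A_+$ is invertible and $\nu(A_+)=2k+1$. Since $\lambda_0(A_-)=a_1+\delta>0$ and $\lambda_1(A_-)=\delta-2<0$, $A_-$ is invertible and $\nu(A_-)=0$. By (F3), $\mathcal D:W^{1,4}_\delta\to L^4_\delta$ has index $2k+1$. So the smooth map
\[
W^{1,4}_\delta\to L^4_\delta\times\C^k\times\R,\qquad z\mapsto\Big(\mathcal Dz+\tfrac12(\re z)^2,\ \big(z(\sigma_1),\dots,z(\sigma_k)\big),\ \av{\im z}(0)\Big)
\]
has a derivative of index $0$ at $z=0$.

Suppose $z\ne0$ is in the kernel of this derivative. It decays exponentially at both ends. Since $m\av{\im z}$ is constant, $\av{\im z}\equiv0$. By Lemmas \ref{lem:spec} and \ref{lem:rate}, $\omega_N(z)\le k$ and $\omega_S(z)\le-1$. But $z$ has $k$ zeros, contrary to \eqref{count}.

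The derivative is thus an isomorphism, and $(0,\zeta,0)$ has a preimage $z$ for every small $\zeta\in\C^k$. Then $G+z$ solves \eqref{CR}, and it is smooth by elliptic regularity. It belongs to $X(E)$ because $z$ decays exponentially. Hence $O_E$ is open. It is bounded by Lemma \ref{lem:bound}.

\emph{Step 2: compactness.} By Step 1 and \eqref{inj}, $X(a)=\ev_n^{-1}(O_a)$ is open in $X$. So $X_n=X\setminus X(a)$ is compact. The solution $G^+$ is axisymmetric and not lower, so it has order $n+1$. Hence the order of $G\in X_n$ equals $\omega_N(G-G^+)$. By (F1), this is the largest winding number of $G-G^+$ on a circle free of zeros, which is lower semicontinuous in $G$. So every $X_k$ is compact. Together with Lemma \ref{lem:conv}(i), this shows that the closure of $X(E)$ lies in $X(E)\cup X_k$. Therefore $\pt O_E\subset\ev_k(X_k)$.

\emph{Step 3: $O_E$ is nonempty.} We use downward induction on $k$, starting from $G^+\in X(a)$. Suppose $k\ge1$ and $O_E\ne\emptyset$. Being bounded and open, $O_E$ has two distinct boundary points with the same first $k-1$ coordinates. By Step 2, $\ev_{k-1}$ is not injective on $X_k$. By \eqref{inj}, $X_k\ne X_{k-1}$. Since $X$ is invariant under rotations, every profile of order $k$ is the limit of an upper solution.
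\end{proof}

\begin{lem}\label{lem:ball}
$\M^+(c)$ is homeomorphic to the closed ball of dimension $2n$.
\end{lem}

\begin{proof}
We may assume $n\ge1$. We show by induction on $0\le k\le n$ that there is a set $D_k\subset\C^k$, homeomorphic to the closed $2k$-ball, with $\pt D_k=\ev_k(X_k)$. For $k=0$ it is a point.

Suppose $D_k$ has been found, and let $D_k^\circ$ be its interior. We claim that
\begin{equation}\label{fill}
O_E=D_k^\circ\quad\text{for every $E$ of order }k+1 .
\end{equation}
For $k=0$ this holds because $O_E\ne\emptyset$. For $k\ge1$, the sets $D_k^\circ$ and $\C^k\setminus D_k$ are connected, by invariance of domain and the Jordan-Brouwer theorem. They do not meet $\pt O_E$. So each of them is contained in $O_E$ or disjoint from it. As $O_E$ is bounded, open and nonempty, \eqref{fill} follows.

If $k=n$, then $\ev_n:X\to D_n$ is a continuous bijection of compact sets, and the lemma is proved.

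Let $k<n$, and let $\mathcal E$ be the circle of profiles of order $k+1$. Consider the map
\[
X_{k+1}\setminus X_k\to D_k^\circ\times\mathcal E,\qquad G\mapsto(\ev_k(G),\text{ limit profile of }G).
\]
It is continuous by Lemma \ref{lem:conv}(i), and bijective by \eqref{inj} and \eqref{fill}. It is proper, because $X_{k+1}$ is compact and $\ev_k(X_k)=\pt D_k$. So it has a continuous inverse $(\zeta,E)\mapsto G_{\zeta,E}$. Since $\ev_{k+1}$ is injective on $X_{k+1}$, the map $E\mapsto G_{\zeta,E}(\sigma_{k+1})$ parametrizes a Jordan curve in $\C$, continuously in $\zeta\in D_k^\circ$. Let $Q_\zeta$ be the closed region that it bounds, and put
\[
Q:=\{(\zeta,\tau)\mid\zeta\in D_k^\circ,\ \tau\in Q_\zeta\},\qquad D_{k+1}:=Q\cup\ev_{k+1}(X_k).
\]

By the theorems of Carath\'eodory and Rad\'o \cite[Theorems 2.6 and 2.11]{Pom}, the normalized Riemann map of a Jordan domain extends to a homeomorphism of the closed disc $\overline{\mathbb D}$, and these extensions converge uniformly when the parametrized boundary curves do. Hence $Q\to D_k^\circ$ is a locally trivial bundle with fibre $\overline{\mathbb D}$. Its base is an open ball, so there is a fibre preserving homeomorphism $h:D_k^\circ\times\overline{\mathbb D}\to Q$.

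Let $\zeta\to\zeta_0\in\pt D_k$. Exactly one $G_0\in X_{k+1}$ satisfies $\ev_k(G_0)=\zeta_0$, and it lies in $X_k$. By compactness $G_{\zeta,E}\to G_0$ uniformly in $E$, so $Q_\zeta$ shrinks to the point $G_0(\sigma_{k+1})$. Thus $h$ extends to a continuous surjection $D_k\times\overline{\mathbb D}\to D_{k+1}$ which collapses each fibre over $\pt D_k$ to a point and makes no other identification. When $D_k$ is identified with the unit ball, the map $(\zeta,\tau)\mapsto(\zeta,\sqrt{1-|\zeta|^2}\,\tau)$ makes the same identifications. So $D_{k+1}$ is a closed $(2k+2)$-ball, with boundary $h(D_k\times\pt\mathbb D)=\ev_{k+1}(X_{k+1})$.
\end{proof}

To reach the remaining solutions we use the maximum principle for \eqref{ell}.

\begin{lem}\label{lem:dir}
Let $W,\tilde W$ be distinct smooth solutions of \eqref{ell} on $[s_1,s_2]\times\bS^1$, and let $w=W-\tilde W$.

(i) If $w\ge0$ on both boundary circles, then $w>0$ in the interior.

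(ii) If $w\le0$ at $s=s_1$ and $w\ge0$ at $s=s_2$, then $\Phi[W]>\Phi[\tilde W]$.

(iii) If $\tilde W\le W$, then for any smooth boundary data between $\tilde W$ and $W$, equation \eqref{ell} has a unique solution. It lies between $\tilde W$ and $W$ and depends continuously on the data.
\end{lem}

\begin{proof}
With $b=\frac12(W+\tilde W)$ we have
\[
\mathcal Lw:=\big(m(w_s+bw)\big)_s+mw_{\phi\phi}=0,\qquad \Phi[W]-\Phi[\tilde W]=m\av{w_s+bw}.
\]
The formal adjoint $\mathcal L^*$ has no zeroth order term. So the Dirichlet problems for $\mathcal L^*$ and $\mathcal L$ are uniquely solvable. Given a smooth $f\ge0$, the solution of $\mathcal L^*\psi=-f$ with zero boundary values is nonnegative, and its outer normal derivative $\pt_{\mathbf n}\psi$ is nonpositive. In case (i) we get $\int fw=-\oint mw\,\pt_{\mathbf n}\psi\ge0$. Hence $w\ge0$, and the strong maximum principle gives (i).

In case (ii), write $w=w_2-w_1$, where $w_1,w_2\ge0$ solve $\mathcal Lw_j=0$, $w_2=0$ at $s_1$, and $w_1=0$ at $s_2$. Evaluate the constant $m\av{\pt_sw_j+bw_j}$ on the circle where $w_j$ vanishes. By Hopf's lemma it is positive for $j=2$ and negative for $j=1$, unless $w_j\equiv0$. This proves (ii).

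For (iii), replace the function $t^2/2$ in \eqref{ell} by a smooth compactly supported function which agrees with it on $[\min\tilde W,\max W]$. The modified problem has a smooth solution, by Schauder's fixed point theorem and elliptic regularity. Part (i) holds for the modified equation with the same proof. So this solution lies between $\tilde W$ and $W$ and solves \eqref{ell}. Uniqueness follows from (i), and continuity from uniqueness and elliptic estimates.
\end{proof}

\begin{lem}\label{lem:above}
Every $W\in\M(c)$ satisfies $W\le W^u$ for some upper solution $W^u$. If $W$ is not lower, then $W^u$ is unique.
\end{lem}

\begin{proof}
If $W$ is not lower, the difference of two distinct upper solutions above $W$ has $\omega_N\le0$ by Lemma \ref{lem:wind}(ii). This contradicts \eqref{count} and \eqref{upper}, and proves uniqueness.

For existence we may assume that $W$ is not upper. Then $W(-L,\cdot)<W^+(-L)$ for large $L$. Fix such an $L$, and choose $t_1>0$ with $W(L,\cdot)+t_1\ge W^+(L)$. Given any constant $K$, take $K'$ so large that $q+K'/m>\frac12K^2$ on $[-L,L]$. The solution of $V'+\frac12V^2=q+K'/m$, $V(-L)=K$, then exists on $[-L,L]$, satisfies $V\ge K$, and solves \eqref{ell}. Apply Lemma \ref{lem:dir}(iii) between $W$ and $V$, with $K$ large. For $0\le t\le t_1$ we obtain a solution $W^{L,t}\ge W$ of \eqref{ell} with
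\[
W^{L,t}(-L,\cdot)=W^+(-L),\qquad W^{L,t}(L,\cdot)=W(L,\cdot)+t .
\]
By Lemma \ref{lem:dir}(ii), $\Phi[W^{L,0}]<\Phi[W]=0$ and $\Phi[W^{L,t_1}]\ge\Phi[W^+]=0$. So one of these solutions, which we call $W^L$, has zero flux.

If $W^L<W^+$ on a circle $\{s=s_0\}$ with $-L<s_0<L$, then Lemma \ref{lem:dir}(ii) on $[-L,s_0]\times\bS^1$ gives $\Phi[W^+]>\Phi[W^L]$, which is false. Hence $\max_\phi W^L\ge W^+$ on $(-L,L)$. By Lemma \ref{lem:bound}, $W^L$ converges along a sequence $L\to\infty$ to some $W^u\in\M(c)$ with $W^u\ge W$. By Lemma \ref{lem:upper}, $W^u$ is upper.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm2}.}
Part (i) follows from Lemmas \ref{lem:upper} and \ref{lem:ball}, and part (iii) from Lemma \ref{lem:above}, together with their reflected versions.

We prove (ii). Let $G^l$ be a lower and $G^u$ an upper solution. By \eqref{below} and Lemma \ref{lem:upper}, $W^l<W^u$ for large $|s|$. By Lemma \ref{lem:dir}(i) this holds everywhere. Let $\mathcal I$ be the set of all other $G\in\M(c)$ with $W^l\le W\le W^u$. For $G\in\mathcal I$ both inequalities are strict, so $G-G^l$ and $G-G^u$ have winding number $0$. By Lemma \ref{lem:wind}(i), $G$ is neither lower nor upper.

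Let $G\ne\tilde G$ in $\mathcal I$. Apply Lemma \ref{lem:wind}(ii) at $N$ with $G^0=G^u$, and at $S$ with $G^0=G^l$. By \eqref{count}, $G-\tilde G+i\kappa/m$ has no zeros for any $\kappa\in\R$. This means that $W-\tilde W$ has no zeros. So $\mathcal I$ is strictly ordered, and its elements are determined by $\gamma=\av W(0)=\av U(0)$.

Next we show that every $\gamma$ in the given interval is attained. For $(t_-,t_+)\in[0,1]^2$, solve \eqref{ell} on $[-L,L]\times\bS^1$ with the data $(1-t_\pm)W^l+t_\pm W^u$ at $s=\pm L$. By Lemma \ref{lem:dir}, the flux of the solution is continuous, strictly decreasing in $t_-$ and strictly increasing in $t_+$. It vanishes at $(0,0)$ and $(1,1)$. So its zero set is the graph of a continuous function joining these two points. At some point of this graph the solution has mean value $\gamma$ at $s=0$. Letting $L\to\infty$ along a subsequence gives the required element of $\M(c)$.

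Denote this element by $\Theta(G^l,G^u,t)$, where $\gamma=(1-t)\av{W^l}(0)+t\av{W^u}(0)$. By uniqueness and the compactness of $\M(c)$, the map
\[
\Theta:\M^-(c)\times\M^+(c)\times[0,1]\to\M(c)
\]
is continuous. Continuity and strict monotonicity in $t$ give the foliation, and (ii) is proved.

By (iii), $\Theta$ is onto. It equals $G^l$ at $t=0$ and $G^u$ at $t=1$. For $0<t<1$ it is injective and takes values outside $\M^\pm(c)$. Hence $\Theta$ induces a homeomorphism from the join of $\M^-(c)$ and $\M^+(c)$ onto $\M(c)$. The join of closed balls of dimensions $2n_1$ and $2n_2$ is a closed ball of dimension $2n_1+2n_2+1$. \qed

\bigskip
\noindent\emph{Proof of Theorem \ref{thm3}(ii).}
A solution whose profiles are two negative constants would be both upper and lower, by Lemma \ref{lem:conv}(i). Lemma \ref{lem:upper} excludes this.

Let $E_S$ and $E_N$ be profiles which are not negative constants. Some upper solution $G^u$ has the profiles $(-a_1,E_N)$. This follows from Lemma \ref{lem:open} if $n_2\ge1$, and we take $G^u=G^+$ if $n_2=0$. Likewise some lower solution $G^l$ has the profiles $(E_S,-a_2)$. By Lemma \ref{lem:wind}(ii), $\Theta(G^l,G^u,\frac12)$ has the profiles $(E_S,E_N)$. \qed

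\subsection{Proof of Theorem \ref{thm4}}

(i) The case $c_3=\bar c_3$ is contained in Theorem \ref{thm1}. Let $c_3>\bar c_3$. The condition $\max\{c_1,c_2\}\le-\frac{15}{16}$ means that $n_1=n_2=0$. If it holds, then by Theorem \ref{thm2} an element of $\M(c)$ is determined by $\av U(0)$, so it coincides with all its rotations. If it fails, Theorem \ref{thm3}(ii) gives a solution with a nonconstant profile.

\medskip
\noindent(ii) By assumption $U\to0$ at both poles. So both profiles equal $2$, and $c_1=c_2=0$. The assumption on $u_r=mU_s$ gives $U_s=o(e^{-|s|})$, and hence $U=o(e^{-|s|})$. Since $Y_\phi=U_s+2xU+\frac12U^2-c_3/m$, also $Y=o(e^{-|s|})$.

Suppose that some rotation $\tilde G$ of $G$ differs from $G$, and let $z=G-\tilde G+i\kappa/m$ with $\kappa\in\R$. Then $z=o(e^{-s})$ as $s\to\infty$, and \eqref{lin} gives $z_s+iz_\phi+2z=O(e^{-2s})$. The Fourier coefficient $z_1:=\av{ze^{-i\phi}}$ satisfies $z_1'+z_1=O(e^{-2s})$ and $z_1=o(e^{-s})$. Hence $z_1=O(e^{-2s})$.

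For $E=2$, the operator $A_E=i\pt_\phi+2$ has the eigenvalues $2-k$, $k\in\mathbb Z$, with eigenspaces $\C e^{ik\phi}$. The decay rate $\lambda$ of $z$ is at least $1$. If $\lambda=1$, Lemma \ref{lem:rate} would give $|z_1(s_j)|=e^{-(1+o(1))s_j}$ along a sequence $s_j\to\infty$, which is impossible. So $\lambda\ge2$ and $\omega_N(z)\le0$. In the same way $\omega_S(z)\le0$.

By \eqref{count}, $z$ has no zeros, whatever the value of $\kappa$. Thus $W-\tilde W$ has no zeros. This contradicts $\av{W-\tilde W}=0$. \qed

\end{document}
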